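\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\OO}{\Omega}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\ui}{\imath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the open mapping theorem\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This work gives a short proof of the open mapping theorem of Ghiloni, Perotti and Stoppato for slice regular functions over the complex numbers, the quaternions and the octonions. The proof rests on the multiplicativity of the norm and on Hurwitz's theorem about zeros of holomorphic functions of one variable. The same approach is then applied twice: to remove the additional assumptions from the octonionic minimum modulus principle, and to prove the Casorati-Weierstrass theorem in a few lines.
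\end{abstract}


\section{Introduction}\label{sec:introduction}

This work shows that the open mapping theorem over division algebras,~\cite[theorem 5.7]{gps}, can be proven directly from the definition of slice regularity.

Slice regular functions were introduced in~\cite{advances} over the quaternions and in~\cite{rocky} over the octonions. Their description by means of holomorphic stem functions is due to~\cite{perotti}. Quaternionic open mapping theorems were derived from the minimum modulus principle in~\cite{open,zerosopen,altavilla}. Over the octonions, Wang~\cite{wang} proved by a different method that a nonconstant function on a slice domain maps circular open sets to open sets. He left the case of other open sets unsettled, noting that it would follow from a general minimum modulus principle.

Ghiloni, Perotti and Stoppato~\cite{gps} took that route. They represented the reciprocal $f^{-\bullet}$ of a slice function, built a transformation $T_f$ with $f^{-\bullet}(x)=f(T_f(x))^{-1}$, and used it to turn the maximum modulus principle into a minimum modulus principle. This step is delicate because $T_f$ may fail to extend continuously. Openness then followed with the help of the structure theory of zero sets. A later approach, developed in~\cite{orientation} for quaternions and in~\cite{ocs} for octonions, goes through the real Jacobian, the singular set, a quasi-open mapping theorem and a description of the fibers. The proof given here uses none of these tools.

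Section~\ref{sec:preliminaries} contains the definitions.

In Section~\ref{sec:values}, we check that $f$ takes the value $y$ on the sphere $\alpha+\beta\s$ exactly when a scalar holomorphic function $Q_y$ vanishes at $\alpha+\ui\beta$. This elementary fact is known: it is contained in~\cite[theorem 17]{perotti}, and the form we use is that of~\cite{mongodi} and~\cite[proposition 2.2]{picard}. Those two works applied it to theorems of Rouch\'e type and of Picard type, respectively.

Section~\ref{sec:open} proves the open mapping theorem in full. When $y$ moves slightly, so does a zero of $Q_y$, and this locates a sphere carrying a preimage of $y$. We claim no novelty for this step, which suffices for circular sets: as far as we recall, the proof in~\cite{wang} also counts the zeros of the normal function of $f-y$, whose stem is $Q_y$. What we add is that one equality, formula~\eqref{eq:unit}, locates the preimage \emph{within} its sphere. This yields all the remaining cases.

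The last two sections are complements, on which the proof does not depend. In Section~\ref{sec:minimum}, we reverse the usual order and use openness to prove the minimum modulus principle, without the additional assumptions of~\cite[theorem 5.4]{gps}. We are not aware of an earlier proof of this unrestricted statement over the octonions. Section~\ref{sec:singularities} recovers the Casorati-Weierstrass theorem,~\cite[theorem 6.7]{gps}.


\section{Preliminaries}\label{sec:preliminaries}

Let $A$ be one of the algebras $\cc,\hh,\oo$, with its Euclidean scalar product $\langle\,,\rangle$ and norm $|\cdot|$. The norm is multiplicative: $|ab|=|a|\,|b|$. By polarization, left and right multiplication by any $b\neq0$ are \emph{similarities} of $A$, that is, linear bijections that multiply all scalar products by $|b|^2$. We write $\im A$ for the orthogonal complement of $1$ and
\[\s:=\{J\in\im A \,|\, |J|=1\}\]
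for the sphere of imaginary units. For $J\in\s$ and $a\in A$, alternativity gives $J(Ja)=-a$.

Consider the complex vector space $A_\cc=A+\ui A$, whose scalars we write as $z=\alpha+\ui\beta$. For $J\in\s$, the real linear map
\[\phi_J:A_\cc\to A,\quad a+\ui b\mapsto a+Jb\]
satisfies $\phi_J(\ui w)=J\phi_J(w)$ and sends $\cc=\rr+\ui\rr$ isometrically onto the plane $\cc_J:=\rr+\rr J$. The \emph{circularization} of $E\subseteq\cc$ is $\OO_E:=\bigcup_{J\in\s}\phi_J(E)$, and sets of this form are called \emph{circular}. If $E$ is compact, so is $\OO_E$. For $x=\phi_J(z)$ we set $\s_x:=\OO_{\{z\}}=\alpha+\beta\s$, which reduces to $\{x\}$ when $x$ is real.

Let $D\subseteq\cc$ be nonempty, open and symmetric with respect to the real axis, and let $\OO=\OO_D$. We call $\OO$ a \emph{slice domain} if $D$ is connected and meets $\rr$. We call it a \emph{product domain} if $D$ misses $\rr$ and its part $D^+$ in the upper half-plane is connected. In that case, the sets $\OO_J^+:=\phi_J(D^+)$ are the \emph{half-slices} of $\OO$.

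\begin{definition}[\cite{perotti}]
A function $f:\OO\to A$ is \emph{slice regular}, in symbols $f\in\SR(\OO)$, if there is a holomorphic map $F=F_1+\ui F_2:D\to A_\cc$, with $F_1(\bar z)=F_1(z)$ and $F_2(\bar z)=-F_2(z)$, such that
\begin{equation}\label{eq:stem}
f(\phi_J(z))=F_1(z)+JF_2(z)
\end{equation}
for all $z\in D$ and $J\in\s$. The map $F$ is the \emph{stem function} of $f$.
\end{definition}

Such an $f$ is continuous, by~\eqref{eq:stem} and the compactness of $\s$. When $A=\cc$, it is an ordinary holomorphic function. Notice that $F_2$ vanishes on $D\cap\rr$. The \emph{spherical derivative} of $f$ is defined on $\OO\setminus\rr$ by $f'_s(\alpha+\beta J):=\beta^{-1}F_2(\alpha+\ui\beta)$, so its zero set is
\[V(f'_s)=\{\phi_J(z)\,|\, J\in\s,\ z\in D\setminus\rr,\ F_2(z)=0\}\,.\]

We will use the following classical result, see~\cite[VII.2.5]{conway}.
\begin{itemize}
\item {[Hurwitz's theorem]} Let holomorphic functions $g_n:D\to\cc$ converge locally uniformly to $g$ and let $z_0$ be an isolated zero of $g$. Then there are points $z_n\to z_0$ such that $g_n(z_n)=0$ for all large $n$.
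\end{itemize}

\subsection*{Convention}
{\bf All results are stated for $A=\cc,\hh$ or $\oo$, and the examples for $A=\hh$ or $\oo$. Whenever $f\in\SR(\OO)$, it is understood that $\OO=\OO_D$ and that $F=F_1+\ui F_2$ is the stem function of $f$.}


\section{Values of slice regular functions}\label{sec:values}

We extend $\langle\,,\rangle$ to a complex \emph{bilinear} form on $A_\cc$ and set $q(w):=\langle w,w\rangle$. Thus $q$ is the sum of the squares of the complex coordinates, and
\[q(a+\ui b)=|a|^2-|b|^2+2\ui\langle a,b\rangle\quad\text{for all }a,b\in A\,.\]

\begin{lemma}\label{lem:sphere}
Let $a,b,y\in A$. Then $y\in a+\s b$ if, and only if, $q(a+\ui b-y)=0$.
\end{lemma}

\begin{proof}
The equation says that $y-a$ has length $|b|$ and is orthogonal to $b$. If $b=0$, both conditions reduce to $y=a$. Otherwise, right multiplication by $b$ is a similarity sending $1$ to $b$. It therefore maps $\s$, the set of unit vectors orthogonal to $1$, onto the set of vectors of length $|b|$ orthogonal to $b$.
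\end{proof}

Given $f\in\SR(\OO)$ and $y\in A$, we define a holomorphic function $Q_y:D\to\cc$ by
\begin{equation}\label{eq:Q}
Q_y:=q(F-y)=q(F)-2\langle F,y\rangle+|y|^2\,.
\end{equation}
For $x=\phi_J(z)\in\OO$, formula~\eqref{eq:stem} gives $f(\s_x)=F_1(z)+\s F_2(z)$. The lemma then reads
\begin{equation}\label{eq:values}
y\in f(\s_x)\quad\Longleftrightarrow\quad Q_y(z)=0\,.
\end{equation}


\section{Openness of slice regular functions}\label{sec:open}

All cases of the open mapping theorem come from the next local statement.

\begin{proposition}\label{prop:local}
Let $f\in\SR(\OO)$, let $U\subseteq\OO$ be open, let $x_0=\phi_{J_0}(z_0)\in U$ and set $y_0:=f(x_0)$. Assume that
\begin{enumerate}
\item[(i)] $Q_{y_0}$ does not vanish identically near $z_0$;
\item[(ii)] $\s_{x_0}\subseteq U$ or $F_2(z_0)\neq0$.
\end{enumerate}
Then $y_0$ is an interior point of $f(U)$.
\end{proposition}

\begin{proof}
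Let $y_n\to y_0$ in $A$. We must show that $y_n\in f(U)$ for all large $n$.

By~\eqref{eq:values} and {\it (i)}, $z_0$ is an isolated zero of $Q_{y_0}$. By~\eqref{eq:Q}, $Q_{y_n}\to Q_{y_0}$ locally uniformly. For large $n$, Hurwitz's theorem provides zeros $z_n$ of $Q_{y_n}$ with $z_n\to z_0$. By~\eqref{eq:values} again, there are $J_n\in\s$ such that $x_n:=\phi_{J_n}(z_n)$ satisfies $f(x_n)=y_n$.

The distance from $x_n$ to the compact set $\s_{x_0}$ is at most $|z_n-z_0|$. Hence, if $\s_{x_0}\subseteq U$, then $x_n\in U$ for large $n$. If instead $F_2(z_0)\neq0$, then
\begin{equation}\label{eq:unit}
|J_n-J_0|\,|F_2(z_n)|=|y_n-F_1(z_n)-J_0F_2(z_n)|\longrightarrow|y_0-f(x_0)|=0
\end{equation}
forces $J_n\to J_0$. Thus $x_n\to x_0$, and again $x_n\in U$ for large $n$.
\end{proof}

Condition {\it (ii)} is automatic when $x_0\notin V(f'_s)$: either $x_0$ is real and $\s_{x_0}=\{x_0\}$, or $F_2(z_0)\neq0$. We can now prove~\cite[theorem 5.7]{gps}.

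\begin{theorem}[Open mapping theorem]\label{thm:open}
Every $f\in\SR(\OO)$ has the following properties.
\begin{enumerate}
\item Suppose that $\OO$ is a slice domain and $f$ is nonconstant. Then the restriction of $f$ to $\OO\setminus\overline{V(f'_s)}$ is open, and $f(U)$ is open for each circular open set $U\subseteq\OO$, including $U=\OO$.
\item Suppose that all fibers of $f$ are discrete. Then $f:\OO\to A$ is open.
\end{enumerate}
\end{theorem}

\begin{proof}
We check {\it (i)} and {\it (ii)} at each point $x_0$ of each open set $U$ concerned, in the notation of proposition~\ref{prop:local}.

{\it 1.} Condition {\it (ii)} holds because $U$ is circular or disjoint from $V(f'_s)$. If {\it (i)} failed, $Q_{y_0}$ would vanish on the whole connected set $D$. On $D\cap\rr$ we have $F=F_1$ and $Q_{y_0}=|F_1-y_0|^2$. Hence $F$ would equal $y_0$ on $D\cap\rr$, and on $D$ by the identity principle. This would make $f$ constant.

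{\it 2.} For $A=\cc$ this is the classical open mapping theorem, so let $A=\hh$ or $\oo$. If $x_0$ belonged to $V(f'_s)$, then $f$ would be constant on the sphere $\s_{x_0}$, which is not discrete. Thus {\it (ii)} holds. If {\it (i)} failed, $Q_{y_0}$ would vanish on a closed disc $B\subseteq D$. By~\eqref{eq:values}, the fiber $f^{-1}(y_0)$ would meet each of the infinitely many disjoint spheres that make up the compact set $\OO_B$. This is impossible, as the fiber is discrete and closed in $\OO$.
\end{proof}

Proposition~\ref{prop:local} also covers product domains with no assumption on the fibers. The fibers to be removed are those containing the \emph{wings} of~\cite{orientation}; compare the openness results of~\cite{orientation,ocs}.

\begin{corollary}
Let $\OO$ be a product domain, let $f\in\SR(\OO)$ and set $W:=\{x\in\OO\,|\,Q_{f(x)}\equiv0\}$. Then the restriction of $f$ to $\OO\setminus\big(\overline{V(f'_s)}\cup W\big)$ is open.
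\end{corollary}

\begin{proof}
By~\eqref{eq:Q} and the continuity of $f$, the set $W$ is closed in $\OO$, so the restriction has an open domain. Condition {\it (ii)} holds outside $V(f'_s)$. Since $D^+$ is connected and $Q_y(\bar z)=\overline{Q_y(z)}$, a function $Q_y$ that vanishes near one point vanishes on $D$. Hence {\it (i)} holds outside $W$.
\end{proof}

Neither hypothesis of proposition~\ref{prop:local} can be dropped.

\begin{example}
As in~\cite[example 5.8]{gps}, take $f(x)=x^2$ and $x_0=i$. Condition (i) holds, but $F_2(\ui)=0$. The preimages of $-1+j/n$ lie in $\cc_j$. They approach the sphere $\s_{x_0}=\s$, while staying at distance at least $1$ from $x_0$.
\end{example}

\begin{example}
Define $f\in\SR(A\setminus\rr)$ by $f(\alpha+\beta J):=J$ for $\beta>0$, so that $F\equiv\ui$ on $D^+$. Then $F_2$ has no zeros, but $Q_y\equiv0$ for all $y\in\s$. The image of $f$ is $\s$, which has no interior points.
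\end{example}


\section{Minima of the modulus}\label{sec:minimum}

When the minimum point lies on the boundary of $V(f'_s)$,~\cite[theorem 5.4]{gps} requires either minimality on a circular neighbourhood or a continuous extension of $T_f$. Neither is needed. For slice domains, this confirms an expectation stated in the introduction of~\cite{wang}.

\begin{theorem}[Minimum modulus principle]\label{thm:minimum}
Let $f\in\SR(\OO)$ and suppose that $|f|$ has a nonzero local minimum at $x_0\in\OO$. Then $f$ is constant on $\OO$ if $\OO$ is a slice domain, and on the half-slice through $x_0$ if $\OO$ is a product domain.
\end{theorem}

\begin{proof}
The case $A=\cc$ is classical, so let $A=\hh$ or $\oo$. Write $x_0=\phi_{J_0}(z_0)$ with $z_0$ in the closed upper half-plane. Set $y_0:=f(x_0)\neq0$ and $H=H_1+\ui H_2:=F-y_0$. It suffices to prove that
\begin{equation}\label{eq:goal}
H_1+J_0H_2=0\quad\text{near }z_0\,.
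\end{equation}
Indeed, by real analyticity this equality then holds on the connected component of $z_0$ in $D$, which is the assertion for a product domain. For a slice domain, it gives $H=0$ on $D\cap\rr$, whence on $D$.

Expanding the inequality $|f(\phi_J(z))|^2\geq|y_0|^2$, we find that
\begin{equation}\label{eq:min}
2\langle H_1(z)+JH_2(z),y_0\rangle+|H_1(z)+JH_2(z)|^2\geq0
\end{equation}
for all $(z,J)$ in an open neighbourhood $N$ of $(z_0,J_0)$ in $D\times\s$.

\medskip\noindent{\bf Case 1: $H_2(z_0)=0$.}
Then $H(z_0)=0$, and we show that $H\equiv0$ near $z_0$. Otherwise,
\[H(z)=(z-z_0)^mc+O(|z-z_0|^{m+1})\]
with $m\geq1$ and $c\in A_\cc\setminus\{0\}$. Since $\langle Jb,y_0\rangle=\langle J(Jb),Jy_0\rangle=-\langle b,Jy_0\rangle$ for all $b\in A$, the first term of~\eqref{eq:min} equals $2\re\langle H(z),y_0+\ui Jy_0\rangle$. Substitute $z=z_0+t\zeta$, divide by $t^m$ and let $t\to0^+$. We obtain $\re\big(\zeta^m\langle c,y_0+\ui Jy_0\rangle\big)\geq0$ for all $\zeta\in\cc$, whence
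\[\langle c,y_0\rangle+\ui\langle c,Jy_0\rangle=0\]
for all $J\in\s$ near $J_0$. The left-hand side is an affine function of $J$, and no nonempty open subset of $\s$ lies in an affine hyperplane of $\im A$. Therefore $\langle c,y_0\rangle=0$ and $\langle c,vy_0\rangle=0$ for all $v\in\im A$. As $Ay_0=A$, we reach the contradiction $c=0$.

\medskip\noindent{\bf Case 2: $H_2(z_0)\neq0$.}
Near $x_0$, the function $f$ omits the values $ty_0$ with $0<t<1$. By proposition~\ref{prop:local}, $q(H)=Q_{y_0}$ must vanish on a disc $B$ centred at $z_0$. By lemma~\ref{lem:sphere}, for each $z\in B$ there is $I=I(z)\in\s$ with $H_1(z)+IH_2(z)=0$. As in~\eqref{eq:unit}, $I(z)\to J_0$ when $z\to z_0$. After shrinking $B$, we may assume that $H_2(z)\neq0$ and $(z,I(z))\in N$ for all $z\in B$.

Fix $z\in B$. For $J\in\s$ near $I$, inequality~\eqref{eq:min} becomes
\[2\langle(J-I)H_2(z),y_0\rangle+|J-I|^2|H_2(z)|^2\geq0\,,\]
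with equality at $J=I$. Differentiating along $\s$ at $I$, we see that $y_0$ is orthogonal to $vH_2(z)$ for all $v$ orthogonal to $1$ and $I$. Right multiplication by $H_2(z)$ being a similarity, $y_0$ lies in the real span of $H_2(z)$ and $IH_2(z)=-H_1(z)$. In other words, there are $\mu(z)\in\cc\setminus\{0\}$ and $b(z)\in A$ such that
\[\mu(z)H(z)=y_0+\ui b(z)\,.\]
From $q(\mu H)=0$ we get $\langle b,y_0\rangle=0$, whence $\mu\,\langle H,y_0\rangle=|y_0|^2$. This shows that $\mu$ is holomorphic on $B$. The coordinates of $\mu H$ are then holomorphic with constant real parts, so $\mu H$ is constant. Consequently, $H(z)$ is a complex multiple of $H(z_0)$ for all $z\in B$. Since the kernel of $\phi_{J_0}$ is a complex subspace of $A_\cc$ containing $H(z_0)$, equality~\eqref{eq:goal} follows.
\end{proof}

On a product domain, $f$ need not be constant on all of $\OO$: see~\cite[example 5.2]{gps}.


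\section{Singularities of slice regular functions}\label{sec:singularities}

Let $\widetilde\OO$ be a circular open set, let $p=\phi_J(z_0)\in\widetilde\OO$ and let $f\in\SR(\widetilde\OO\setminus\s_p)$. If $A$ is given the complex structure of left multiplication by $J$, then $f\circ\phi_J=\phi_J\circ F$ is holomorphic in a punctured disc about $z_0$. The point $p$ is an \emph{essential singularity} of $f$ if the Laurent series of this map at $z_0$ has infinitely many nonzero terms of negative degree. This agrees with~\cite[definition 6.3]{gps}, because the expansion used there restricts on $\cc_J$ to this Laurent series.

The next proof follows the classical outline, as does the one in~\cite{gps}. Formula~\eqref{eq:inversion} takes the place of the transformation $T_f$.

\begin{theorem}[Casorati-Weierstrass theorem]
If $p$ is an essential singularity of $f$, then $f(U\setminus\s_p)$ is dense in $A$ for every neighbourhood $U$ of $\s_p$ in $\widetilde\OO$.
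\end{theorem}

\begin{proof}
Suppose that $f(U\setminus\s_p)$ misses an open ball of radius $r>0$. After subtracting a constant from $f$, we may assume that its centre is $0$. Choose a punctured disc $B^*$ about $z_0$ with $\OO_{B^*}\subseteq U\setminus\s_p$. By~\eqref{eq:values}, $Q_y$ has no zeros in $B^*$ when $|y|<r$. In particular, $G=G_1+\ui G_2:=F/Q_0$ is holomorphic in $B^*$, with $q(G)=1/Q_0$. For $0<|y|<r$, at each point of $B^*$ we have
\begin{equation}\label{eq:inversion}
q\left(G-\frac{y}{|y|^2}\right)=\frac1{Q_0}-\frac{2\langle F,y\rangle}{|y|^2Q_0}+\frac1{|y|^2}=\frac{Q_y}{|y|^2Q_0}\neq0\,.
\end{equation}
By lemma~\ref{lem:sphere}, the set $G_1+\s G_2$ contains no point of modulus greater than $1/r$. Thus $|G_1\pm JG_2|\leq1/r$, so that $G$ is bounded and extends holomorphically to $z_0$. It follows that $F=G/q(G)$ is meromorphic at $z_0$. So is $\phi_J\circ F$, contrary to the hypothesis.
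\end{proof}


\end{document}
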